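\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Sc}{\mathbb{S}}
\newcommand{\Me}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dAR}{\dim_{\mathrm{AR}}}
\DeclareMathOperator{\diam}{diam}

\title[Non-attainment for products of carpets]{A short proof that products of Sierpi\'nski carpets do not attain their conformal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anttila and Eriksson-Bique proved that the powers $\Sc^k$, $k\geq 2$, of the Sierpi\'nski carpet do not attain their Ahlfors regular conformal dimension. We give a short proof that needs no Sobolev spaces, energy measures or blow-ups. It combines the triangle inequality and an averaging argument with the standard description of conformal dimension by discrete modulus. The same proof shows that a product of two compact, quasiconvex, Ahlfors regular spaces attains its conformal dimension only if the product metric itself does so. In particular, the product of the carpet and the Menger sponge does not attain its conformal dimension.
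\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The \emph{Ahlfors regular conformal dimension} $\dAR W$ of a metric space $W$ measures how far its dimension can be lowered by a quasisymmetric change to an Ahlfors regular metric. It goes back to Pansu \cite{Pansu} and to Bourdon and Pajot \cite{BP}, and \cite{MT} is a general reference. We call it the conformal dimension. It is defined as an infimum, and the \emph{attainment problem} asks whether some metric realizes it. Bonk and Kleiner \cite{BK} related this problem to Cannon's conjecture, and they posed it for the standard Sierpi\'nski carpet $\Sc$.

Murugan and Shimizu \cite{MS} connected attainment on $\Sc$ with energy measures. Building on their work, Anttila and Eriksson-Bique \cite{AEB} disproved attainment for $\Sc^k$ with $k\geq2$. Non-attainment for $\Sc$ itself is the subject of recent preprints by Chen, Jiao and Qiu \cite{CJQ} and by Wang, Wen and Zhou \cite{WWZ}. Those two works rest on planar duality and are not used here.

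\subsection{Main result}
We give a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{AEB}}]\label{thm:main}
For every integer $k\geq 2$, the conformal dimension of $\Sc^k$ is not attained.
\end{theorem}

\subsection{Main techniques}
The proof in \cite{AEB} starts from the $p$-energies on $\Sc$ and constructs an energy on the product. It identifies the measure of an attaining metric as a minimal energy dominant measure, blows it up, and contradicts a singularity theorem for energy measures. From that paper we keep the idea of comparing the measure of the new metric with the natural measure of one factor, but we make the comparison directly and at finite scales. The one substantial result we quote is Carrasco Piaggio's general characterization of conformal dimension by discrete modulus \cite{CP}, which is also an input to \cite{AEB}.

Several of our steps have close relatives. Lemma \ref{lem:heavy} is a form of the length--volume argument that bounds the conformal dimension of a product with an interval from below; see \cite{Pansu,Tyson} and \cite[Section 4.1]{MT}. It takes the place of the singularity theorem, whose proofs in \cite{KM,AEB} also use chains along short curves. Bishop, Hakobyan and Williams \cite{BHW} studied the quasisymmetric distortion of typical fibres of a product. The point of our argument is to select, at each scale, one fibre whose neighbourhood has much less than the average measure.

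\subsection{Sketch of the proof}
Let $k=2$, and let $\rho$ be a $Q$-regular metric on $\Sc^2$, quasisymmetric to the usual one, with measure $\nu$. We must show that $\dAR\Sc^2<Q$. An explicit weight gives $\dAR \Sc^2<\log_3 64$, so we may assume that $3^Q<64$.

Call $\Sc\times D$ a \emph{slab} if $D$ is a cell of the carpet. Take a segment $\gamma\subset D$ of length comparable to $\diam D$, and apply the triangle inequality for $\rho$ along the segments $\{x\}\times\gamma$. This shows that, among the $8^m$ subslabs lying $m$ generations deeper, one has measure at least a constant times $(64/3^Q)^m$ times the average. For large $m$, some other subslab is therefore lighter than the average by a definite factor. By iteration we find a slab of generation $\ell$ and measure $O(\theta^\ell 8^{-\ell})$, where $\theta<1$.

The restriction of $\rho$ to a fibre $\Sc\times\{y\}$ in this slab gives an admissible weight on $\Sc$ of $Q$-mass $O(\theta^\ell 8^{-\ell})$. Pulling this weight back by the two coordinate projections multiplies its mass by $O(8^\ell)$. So the discrete $Q$-modulus of $\Sc^2$ decays exponentially, and this forces $\dAR\Sc^2<Q$.

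\subsection{Further examples}
The slab argument uses no self-similarity, and we carry it out for any two compact, quasiconvex, Ahlfors regular factors (Theorem \ref{thm:product}). This recovers the non-attainment statements of \cite[Theorems 6.1 and 6.2]{AEB}. It also decides the case of $\Sc\times\Me$, where $\Me$ is the Menger sponge, which the last remark of \cite{AEB} leaves open.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation and states the quoted results. Section \ref{sec:moduli} contains three modulus estimates, and Section \ref{sec:slabs} finds the light slabs. The theorems are proved in Section \ref{sec:non}, which ends with the further examples.

\section{Preliminary}\label{sec:prelim}

\subsection{Metric spaces}
All metric spaces are compact and have more than one point, and $B(x,r)$ denotes an open ball. We write $f\lesssim g$ if $f\leq Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The constant $C$ may depend on the spaces, metrics and exponents at hand, but not on points, sets or scales.

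A space $(W,d)$ is \emph{(Ahlfors) $a$-regular}, where $a>0$, if it carries a Borel measure $\mu_W$ with $\mu_W(B(x,r))\asymp r^a$ for $x\in W$ and $0<r\leq\diam W$. Such a measure is comparable to the $a$-dimensional Hausdorff measure \cite[Chapter 8]{He}. The space is \emph{quasiconvex} if, for some $L\geq1$, any two points $x,y$ are joined by a curve of length at most $Ld(x,y)$.

Products carry the maximum metric, so balls in a product are products of balls. A product of quasiconvex spaces is quasiconvex, and the product of an $a$-regular and a $b$-regular space is $(a+b)$-regular. Bi-Lipschitz changes of metric do not affect our results. We therefore normalize the given spaces to have diameter $1$, and we give $\Sc\subset[0,1]^2$ the maximum metric of $\R^2$. The carpet is quasiconvex and $(\log_38)$-regular.

\subsection{Cubes}
An $a$-regular space $W$ has finite Borel partitions $\cD_n(W)$, $n\geq0$, each refining the previous one, with the following property. There is $c\in(0,1/2)$ such that each $A\in\cD_n(W)$ has a \emph{centre} $x_A$ with
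\begin{equation}\label{eq:cubes}
B(x_A,c3^{-n})\subset A\subset B(x_A,c^{-1}3^{-n}).
\end{equation}
We call $A$ a \emph{cube of generation $n$}, and we note that $\mu_W(A)\asymp3^{-an}$. For $\Sc$ one can take the usual cells, assigning each point according to its lexicographically first address. For powers of $\Sc$ one takes products of these. The general case is \cite[Theorem 2.1]{KRS}, applied with ratio $1/9$ and with each partition used twice.

\subsection{Conformal dimension}
A metric $\rho$ on $W$ is \emph{quasisymmetric} to $d$ if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[
\frac{\rho(x,y)}{\rho(x,z)}\leq\eta\left(\frac{d(x,y)}{d(x,z)}\right)\qquad\text{whenever }x\neq z.
\]
The number $\dAR W$ is the infimum of those $Q$ for which some such $\rho$ is $Q$-regular. It is \emph{attained} if the infimum is a minimum.

For each $n\geq0$ fix a maximal $3^{-n}$-separated set $\cN_n\subset W$. In a product we use the product of the sets chosen in the factors. Fix also a parameter $\lambda\geq1$. Given $x\in W$ and integers $n,\ell\geq0$, put
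\begin{equation}\label{eq:notation}
r=3^{-n},\qquad s=3^{-n-\ell},\qquad V=\cN_{n+\ell}\cap B(x,2r).
\end{equation}
If $W$ is $a$-regular, then $\#V\lesssim3^{a\ell}$. A \emph{crossing} is a sequence $u_0,\dots,u_N$ in $\cN_{n+\ell}$, with repetitions allowed, such that
\[
u_0\in B(x,r),\qquad u_N\notin V,\qquad u_i\in V\ \text{ and }\ d(u_i,u_{i+1})\leq\lambda s\ \text{ for }i<N.
\]
In particular $d(u_0,u_N)>r$. A weight $g\colon V\to[0,\infty)$ is \emph{admissible} if $\sum_{i<N}g(u_i)\geq1$ for every crossing. For $p>0$ the \emph{discrete modulus} is
\[
M_p(W,\ell)=\sup_{x\in W,\ n\geq0}\ \inf_{g\text{ admissible}}\ \sum_{u\in V}g(u)^p .
\]
Every estimate for $M_p$ below is meant for all $\lambda\geq 1$. Its implied constant may depend on $\lambda$, but its exponents do not.

\begin{theorem}[Carrasco Piaggio]\label{thm:CP}
Let $W$ be Ahlfors regular and let $p>0$. If $\lim_{\ell\to\infty}M_p(W,\ell)=0$ for every $\lambda\geq1$, then $\dAR W\leq p$.
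\end{theorem}

This is one inequality of \cite[Theorem 1.3]{CP}; see also \cite{Mur}. That theorem holds for all compact, doubling, uniformly perfect spaces, and so for all Ahlfors regular ones. It is formulated with paths from $B(x,r)$ to $W\setminus B(x,2r)$ in a graph whose edges have length at most a fixed multiple of $s$. For large $\lambda$ every such path contains a crossing without repetitions, so the moduli used there are at most $M_p(W,\ell)$.

\section{Moduli estimates}\label{sec:moduli}

\subsection{General estimates}
We begin with the standard fact that exponential decay of the modulus survives a small decrease of the exponent.

\begin{lemma}\label{lem:lower}
Let $W$ be $a$-regular and let $q,\varepsilon>0$. If $M_q(W,\ell)\lesssim3^{-\varepsilon\ell}$, then $\dAR W<q$.
\end{lemma}

\begin{proof}
For $0<p<q$, H\"older's inequality gives $\sum_Vg^p\leq(\#V)^{1-p/q}(\sum_Vg^q)^{p/q}$. Hence $M_p(W,\ell)\lesssim3^{\ell(a(q-p)-\varepsilon p)/q}$. This tends to $0$ if $p$ is close to $q$, and Theorem \ref{thm:CP} applies.
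\end{proof}

The next lemma is a discrete counterpart of the product energy used in \cite{AEB}.

\begin{lemma}\label{lem:product}
Let $X_j$ be $a_j$-regular for $1\leq j\leq k$, and let $\alpha=a_1+\dots+a_k$. Then for every $p>0$,
\[
M_p(X_1\times\dots\times X_k,\ell)\lesssim\sum_{j=1}^k3^{(\alpha-a_j)\ell}M_p(X_j,\ell).
\]
\end{lemma}

\begin{proof}
The set $V$ in \eqref{eq:notation} is the product of the corresponding sets $V_j\subset X_j$. The last point of a crossing has its $j$th coordinate outside $V_j$ for some $j$, and then the projection of the crossing to $X_j$ is a crossing. So if each $g_j$ is admissible on $V_j$, then $g(v_1,\dots,v_k)=\max_jg_j(v_j)$ is admissible on $V$. Moreover,
\[
\sum_Vg^p\leq\sum_j\Big(\prod_{i\neq j}\#V_i\Big)\sum_{V_j}g_j^p\lesssim\sum_j3^{(\alpha-a_j)\ell}\sum_{V_j}g_j^p.\qedhere
\]
\end{proof}

\subsection{An estimate on the carpet}
Keith and Laakso \cite{KL} showed that $\dAR\Sc<\log_38$, and Kigami \cite{Kig} gave a proof by explicit weights. We need a similar gain at other exponents. We obtain it from Kahane's doubling measure on the line \cite{Kah}.

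\begin{lemma}\label{lem:carpet}
Let $a=\log_38$. For every $p>1$ there is $\varepsilon>0$ such that $M_p(\Sc,\ell)\lesssim3^{(a-p-\varepsilon)\ell}$.
\end{lemma}

\begin{proof}
The function $F(t)=6t^p+2(1-2t)^p$ satisfies $F(1/3)=3^{a-p}$ and $F'(1/3)=2p3^{1-p}>0$. So we can fix $t\in(0,1/3)$ and $\varepsilon>0$ with $F(t)=3^{a-p-\varepsilon}$.

Fix $x,n,\ell$ and use the notation \eqref{eq:notation}. Define a non-atomic measure $\tau$ on $\R$ by giving mass $1$ to each triadic interval of length $r$, and then repeatedly dividing the mass of an interval among its thirds in the proportions $t,1-2t,t$. By periodicity, every interval of length $r$ has mass $1$. Two adjacent triadic intervals of equal length less than $r$ have mass ratio at most $(1-2t)/t$. This follows by induction, since they are either siblings or have the same ratio as their parents. Consequently
\begin{equation}\label{eq:tau}
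\tau([\xi-\lambda s,\xi+\lambda s])\lesssim\tau(I)
\end{equation}
whenever $I$ is a closed triadic interval of length $s$ and $\xi\in I$.

For $u\in V$ choose a closed square $I_u\times J_u\ni u$ from generation $n+\ell$ of the construction of $\Sc$, and put $g(u)=\tau(I_u)+\tau(J_u)$. Along a crossing, one of the two coordinates changes by more than $r$. If its values are $\xi_0,\dots,\xi_N$, then the intervals $[\xi_i-\lambda s,\xi_i+\lambda s]$, $i<N$, cover an interval of length $r$. By \eqref{eq:tau}, a constant multiple of $g$ is admissible.

Each square is chosen at most four times, and the chosen squares lie in boundedly many squares of generation $n$. The three columns of the carpet's pattern contain $3,2,3$ squares, and so do the three rows. Summing over the $8^\ell$ descendants $I\times J$ of one square of generation $n$ therefore gives $\sum\tau(I)^p=\sum\tau(J)^p=F(t)^\ell$. Thus $\sum_Vg^p\lesssim F(t)^\ell$.
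\end{proof}

\section{Slabs of small measure}\label{sec:slabs}

This section works in the following setting.

\begin{assumption}\label{ass}
The spaces $X$ and $Y$ are quasiconvex, $X$ is $a$-regular and $Y$ is $b$-regular. The metric $\rho$ on $Z=X\times Y$ is quasisymmetric to the maximum metric $d$, and it is $Q$-regular with measure $\nu$. Finally, $Q<a+b$.
\end{assumption}

Since $Z$ is connected, $Q\geq1$. Balls refer to $d$ unless they carry the subscript $\rho$. When a slab $U\times D$ is divided according to the cubes $\ell$ generations below $D$, the average piece carries a fraction comparable to $3^{-b\ell}$ of its measure. We find a piece that is exponentially lighter.

\begin{proposition}\label{prop:light}
Under Assumption \ref{ass} there is $\varepsilon>0$ with the following property. Let $n,\ell\geq0$, let $U$ be a non-empty union of cubes from $\cD_n(X)$, and let $D\in\cD_n(Y)$. Then $D$ contains a cube $D^*\in\cD_{n+\ell}(Y)$ with
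\[
\nu(U\times D^*)\lesssim3^{-(b+\varepsilon)\ell}\,\nu(U\times D).
\]
\end{proposition}

\subsection{A chain inequality}
Put $w(z,r)=\nu(B(z,r))^{1/Q}$. The metric $\rho$ enters the proof only through the following standard lemma.

\begin{lemma}\label{lem:chain}
The measure $\nu$ is doubling on $(Z,d)$, that is, $w(z,2r)\lesssim w(z,r)$. Moreover, let $K\geq1$ and $r,s>0$, and let $z_0,\dots,z_N\in Z$ satisfy $d(z_0,z_N)\geq r/K$ and $d(z_i,z_{i+1})\leq Ks$ for $i<N$. Then
\begin{equation}\label{eq:chain}
w(z_0,r)\lesssim\sum_{i<N}w(z_i,s),
\end{equation}
with a constant that depends on $K$ but not on $N$.
\end{lemma}

\begin{proof}
Let $z\neq z'$, $t=d(z,z')$ and $T=\rho(z,z')$. Quasisymmetry gives
\[
B_\rho(z,T/\eta(1))\subset B(z,t)\subset B(z,3t)\subset B_\rho(z,\eta(3)T),
\]
so $w(z,t)\asymp T\asymp w(z,3t)$. As $Z$ is connected and has diameter $1$, every $t\in(0,1/2]$ arises from some $z'$. Since also $B(z,3/2)=Z$, doubling follows at all radii. Finally, doubling and the comparison $w(z,t)\asymp T$ give
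\[
w(z_0,r)\lesssim\rho(z_0,z_N)\leq\sum_{i<N}\rho(z_i,z_{i+1})\lesssim\sum_{i<N}w(z_i,s).\qedhere
\]
\end{proof}

By doubling and \eqref{eq:cubes}, all cubes $A\in\cD_n(X)$ and $D\in\cD_n(Y)$ satisfy
\begin{equation}\label{eq:cell}
\nu(A\times D)\asymp w(z,3^{-n})^Q\qquad\text{for every }z\in A\times D.
\end{equation}

\subsection{Heavy and light slabs}
For $U$ as in Proposition \ref{prop:light} and a cube $D$ of $Y$, define the \emph{density}
\[
h(D)=\frac{\nu(U\times D)}{\mu_Y(D)}.
\]

\begin{lemma}\label{lem:heavy}
There is an integer $m\geq1$ such that, for all $n$, $U$ and $D$ as in Proposition \ref{prop:light}, some cube $D'\in\cD_{n+m}(Y)$ contained in $D$ has $h(D')\geq2h(D)$.
\end{lemma}

\begin{proof}
Let $m\geq1$, and put $N=3^m$, $r=3^{-n}$ and $s=r/N$. The implied constants in this proof do not depend on $m$.

Let $L$ be the quasiconvexity constant of $Y$. Join the centre of $D$ to a point at distance $cr/(2L)$ from it by a curve of length at most $cr/2$. By \eqref{eq:cubes} the curve stays in $D$. Cutting it into $N$ parts of equal length gives points $y_0,\dots,y_N\in D$ with $d(y_i,y_{i+1})\leq s$ and $d(y_0,y_N)=cr/(2L)$. Let $D_i\subset D$ be the cube of generation $n+m$ that contains $y_i$.

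Consider cubes $A'\subset A\subset U$ of generations $n+m$ and $n$, respectively, and a point $x\in A'$. Apply \eqref{eq:chain} to the points $(x,y_i)$, and then use \eqref{eq:cell} and H\"older's inequality. This gives
\[
\nu(A\times D)\lesssim\Big(\sum_{i<N}\nu(A'\times D_i)^{1/Q}\Big)^Q\leq N^{Q-1}\sum_{i<N}\nu(A'\times D_i).
\]
The number of cubes $A'$ in each $A$ is comparable to $N^a$. Summing over all pairs $A'\subset A$ in $U$, we obtain
\[
N^a\,\nu(U\times D)\lesssim N^{Q-1}\sum_{i<N}\nu(U\times D_i)\leq N^Q\max_i\nu(U\times D_i).
\]
Since $\mu_Y(D_i)\asymp N^{-b}\mu_Y(D)$, it follows that $\max_ih(D_i)\gtrsim N^{a+b-Q}h(D)$. As $Q<a+b$, any sufficiently large $m$ will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:light}]
Fix $m$ from Lemma \ref{lem:heavy}. The number $h(D)$ is the $\mu_Y$-weighted average of the densities of the subcubes of $D$ of generation $n+m$. By regularity, all weights in this average are at least some $\delta\in(0,1)$ that is independent of $n$, $U$ and $D$. Let $D'$ be the subcube given by Lemma \ref{lem:heavy}, and let $D''$ be one of least density. Then $h(D'')\leq h(D)$, and so
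\[
h(D)\geq h(D'')+\delta\big(h(D')-h(D'')\big)\geq h(D'')+\delta h(D).
\]
Thus $h(D'')\leq(1-\delta)h(D)$.

The set $U$ is a union of cubes of each later generation, so this step can be repeated inside $D''$. Perform it $\lfloor\ell/m\rfloor$ times, and then pass to a subcube $D^*$ of generation $n+\ell$ and least density. We get $h(D^*)\leq(1-\delta)^{\lfloor\ell/m\rfloor}h(D)$. Since $\mu_Y(D^*)\asymp3^{-b\ell}\mu_Y(D)$, the claim holds with $\varepsilon$ defined by $3^{-\varepsilon m}=1-\delta$.
\end{proof}

\section{Non-attainment of conformal dimension}\label{sec:non}

Theorem \ref{thm:main} follows from a statement about general products.

\begin{theorem}\label{thm:product}
Let $X$ and $Y$ be compact quasiconvex metric spaces that are $a$-regular and $b$-regular, respectively. Then $X\times Y$ attains its conformal dimension if and only if $\dAR(X\times Y)=a+b$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
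Let $p=k\log_38$. Lemmas \ref{lem:product} and \ref{lem:carpet} give $M_p(\Sc^k,\ell)\lesssim3^{-\varepsilon\ell}$ for some $\varepsilon>0$. Hence $\dAR\Sc^k<k\log_38$ by Lemma \ref{lem:lower}. Now apply Theorem \ref{thm:product} with $X=\Sc$ and $Y=\Sc^{k-1}$.
\end{proof}

\subsection{Proof of the non-attainment}

\begin{proof}[Proof of Theorem \ref{thm:product}]
The maximum metric on $Z=X\times Y$ is $(a+b)$-regular. So $\dAR Z\leq a+b$, and in the case of equality this metric attains the conformal dimension. It remains to show that Assumption \ref{ass} implies $\dAR Z<Q$, for then no value below $a+b$ is an attained conformal dimension.

Let $\varepsilon$ be given by Proposition \ref{prop:light}. We claim that
\begin{equation}\label{eq:factor}
M_Q(X,\ell)\lesssim3^{-(b+\varepsilon)\ell}.
\end{equation}
Fix $x\in X$ and $n,\ell\geq0$, and use the notation \eqref{eq:notation} in $X$. Let $U$ be the union of the cubes in $\cD_n(X)$ that meet $B(x,3r)$, and take any $D\in\cD_n(Y)$. Let $D^*\subset D$ be the cube from Proposition \ref{prop:light}, and let $y$ be its centre. Define
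\[
g(u)=\frac{w((u,y),s)}{\nu(U\times D)^{1/Q}},\qquad u\in V.
\]

Let $u_0,\dots,u_N$ be a crossing. The set $U\times D$ contains $(u_0,y)$ and has diameter $\lesssim r$. So doubling and \eqref{eq:chain}, with $K=\lambda$, give
\[
\nu(U\times D)^{1/Q}\lesssim w((u_0,y),r)\lesssim\sum_{i<N}w((u_i,y),s).
\]
Thus a constant multiple of $g$ is admissible. The balls $B((u,y),cs)$, $u\in V$, are pairwise disjoint and lie in $U\times D^*$. By doubling and the choice of $D^*$,
\[
\sum_{u\in V}g(u)^Q\lesssim\frac{\nu(U\times D^*)}{\nu(U\times D)}\lesssim3^{-(b+\varepsilon)\ell}.
\]
This proves \eqref{eq:factor}.

Assumption \ref{ass} is symmetric in $X$ and $Y$. After decreasing $\varepsilon$, we therefore also have $M_Q(Y,\ell)\lesssim3^{-(a+\varepsilon)\ell}$. By Lemma \ref{lem:product},
\[
M_Q(Z,\ell)\lesssim3^{b\ell}M_Q(X,\ell)+3^{a\ell}M_Q(Y,\ell)\lesssim3^{-\varepsilon\ell},
\]
and Lemma \ref{lem:lower} gives $\dAR Z<Q$.
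\end{proof}

\subsection{Concluding remarks}
The proof of Theorem \ref{thm:main} is complete. The remarks below concern other factors.

\begin{remark}
The Menger sponge $\Me$ is quasiconvex and $(\log_320)$-regular. In each coordinate direction, the three layers of its pattern contain $8,4,8$ cubes. The proof of Lemma \ref{lem:carpet} therefore applies to $\Me$, with three coordinates, $a=\log_320$ and $F(t)=16t^p+4(1-2t)^p$; here $F'(1/3)=8p3^{1-p}>0$. Now let $Z$ be a product of at least two factors, each equal to $\Sc$ or $\Me$. The proof of Theorem \ref{thm:main}, with $p$ equal to the Hausdorff dimension of $Z$, shows that $Z$ does not attain its conformal dimension. This includes $\Sc\times\Me$.
\end{remark}

\begin{remark}
Theorem \ref{thm:product} also gives the non-attainment statements of \cite[Theorems 6.1 and 6.2]{AEB}, without their self-similarity hypothesis. There $Z$ is a product of $k\geq2$ compact geodesic spaces $X_j$, where $X_j$ is $a_j$-regular with measure $\mu_j$, and $1<Q<\beta=\sum_ja_j$. The capacity and Poincar\'e hypotheses of those theorems provide $\sigma\geq1$ with the following property. For each ball $B\subset X_j$ of radius $t\leq1$ there are a continuous function $\varphi$, equal to $1$ on $B$ and to $0$ outside $2B$, and a measure $\Gamma_\varphi$, such that
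\[
\Gamma_\varphi(X_j)\lesssim t^{a_j-\beta}\qquad\text{and}\qquad
\int_{B'}|\varphi-\varphi_{B'}|^Q\,d\mu_j\lesssim R^\beta\,\Gamma_\varphi(\sigma B')
\]
for all balls $B'$. Here $R$ is the radius of $B'$ and $\varphi_{B'}$ is the mean of $\varphi$ over $B'$. We check that this gives $\dAR Z<\beta$, so that Theorem \ref{thm:product} applies.

Use the notation \eqref{eq:notation} in $X_j$, with $\ell\geq2$. Cover $B(x,r)$ by boundedly many balls $B(x_i,r/9)$ centred in it, and let $\varphi_i$ be the function associated with $B(x_i,r/3)$. Put
\[
g(u)^Q=s^{\beta-a_j}\sum_i\Gamma_{\varphi_i}(B(u,2\sigma\lambda s)).
\]
As $u$ runs along a crossing, the mean of some $\varphi_i$ over $B(u,s)$ goes from $1$ to $0$. By the Poincar\'e inequality on $B(u,2\lambda s)$, the step that leaves $u$ changes this mean by $\lesssim g(u)$. So a constant multiple of $g$ is admissible, and bounded overlap gives $M_Q(X_j,\ell)\lesssim3^{-(\beta-a_j)\ell}$. For $p>Q$ we have $M_p(X_j,\ell)\leq M_Q(X_j,\ell)^{p/Q}$, so $M_p(Z,\ell)\to0$ by Lemma \ref{lem:product}. Hence $\dAR Z\leq Q<\beta$. The reverse inequality $\dAR Z\geq Q$, also proved in \cite{AEB}, is not needed for non-attainment, and we do not reprove it.
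\end{remark}

\begin{remark}
Quasiconvexity cannot be omitted from Theorem \ref{thm:product}. If $X=Y=[0,1]$ with the metric $|x-y|^{1/2}$, then $a+b=4$, while the Euclidean metric attains the conformal dimension $2$ of $X\times Y$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AEB} R. Anttila and S. Eriksson-Bique, \emph{Cartesian products of Sierpi\'nski carpets do not attain their conformal dimension}, preprint, arXiv:2604.19600.

\bibitem{BHW} C. J. Bishop, H. Hakobyan and M. Williams, \emph{Quasisymmetric dimension distortion of Ahlfors regular subsets of a metric space}, Geom. Funct. Anal. \textbf{26} (2016), 379--421.

\bibitem{BK} M. Bonk and B. Kleiner, \emph{Conformal dimension and Gromov hyperbolic groups with 2-sphere boundary}, Geom. Topol. \textbf{9} (2005), 219--246.

\bibitem{BP} M. Bourdon and H. Pajot, \emph{Cohomologie $\ell_p$ et espaces de Besov}, J. Reine Angew. Math. \textbf{558} (2003), 85--108.

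\bibitem{CP} M. Carrasco Piaggio, \emph{On the conformal gauge of a compact metric space}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{46} (2013), 495--548.

\bibitem{CJQ} H. Chen, H. Jiao and H. Qiu, \emph{Non-attainment of the Ahlfors regular conformal dimension of the Sierpi\'nski carpet}, preprint, arXiv:2612.23835.

\bibitem{He} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Universitext, Springer, New York, 2001.

\bibitem{KRS} A. K\"aenm\"aki, T. Rajala and V. Suomala, \emph{Existence of doubling measures via generalised nested cubes}, Proc. Amer. Math. Soc. \textbf{140} (2012), 3275--3281.

\bibitem{Kah} J.-P. Kahane, \emph{Trois notes sur les ensembles parfaits lin\'eaires}, Enseign. Math. (2) \textbf{15} (1969), 185--192.

\bibitem{KM} N. Kajino and M. Murugan, \emph{On singularity of energy measures for symmetric diffusions I: full off-diagonal heat kernel estimates}, Ann. Probab. \textbf{48} (2020), 2920--2951.

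\bibitem{KL} S. Keith and T. Laakso, \emph{Conformal Assouad dimension and modulus}, Geom. Funct. Anal. \textbf{14} (2004), 1278--1321.

\bibitem{Kig} J. Kigami, \emph{Quasisymmetric modification of metrics on self-similar sets}, in: Geometry and Analysis of Fractals, Springer Proc. Math. Stat. \textbf{88}, Springer, 2014.

\bibitem{MT} J. M. Mackay and J. T. Tyson, \emph{Conformal dimension: theory and application}, University Lecture Series \textbf{54}, Amer. Math. Soc., Providence, RI, 2010.

\bibitem{Mur} M. Murugan, \emph{Conformal Assouad dimension as the critical exponent for combinatorial modulus}, Ann. Fenn. Math. \textbf{48} (2023), 453--491.

\bibitem{MS} M. Murugan and R. Shimizu, \emph{First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet}, Comm. Pure Appl. Math. \textbf{78} (2025), 1523--1608.

\bibitem{Pansu} P. Pansu, \emph{Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{14} (1989), 177--212.

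\bibitem{Tyson} J. T. Tyson, \emph{Sets of minimal Hausdorff dimension for quasiconformal maps}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3361--3367.

\bibitem{WWZ} Q. Wang, Y. Wen and Y. Zhou, \emph{The standard Sierpi\'nski carpet does not attain its Ahlfors regular conformal dimension}, preprint, arXiv:2612.40563.

\end{thebibliography}

\end{document}
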